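\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\begin{abstract}
In this paper, we study the cubic Schr\"odinger equation on the circle with a periodically kicked nonlinearity. Its stroboscopic map, the Gross--Pitaevskii map, is the Lie splitting method with a fixed step size. Simulations and heuristic arguments predict that every kick of strength $g$ multiplies the kinetic energy by $1+4g^2$. We prove this law for every non-resonant period and every $g$, for random initial data with $N$ modes in the limit $N\to\infty$. For almost every period, it holds with high probability for a number of kicks of order $\log N/(\log\log N)^2$, and nearby solutions separate at the same rate. These results follow from an exact Gaussian closure: the solution stays asymptotically Gaussian and its covariance obeys an explicit recursion. The proof uses no expansion in the nonlinearity. It rests on an $L^4$ estimate for the linearization of a filtered scheme far above the CFL threshold.
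\end{abstract}

\title[]{Exponential energy growth for kicked periodic NLS: Gaussian closure via $L^4$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider the periodically kicked cubic Schr\"odinger equation
\[
i\partial_t u=-\partial_x^2u+g\sum_{n\in\Z}\delta(t-n\tau)\,|u|^2u,\qquad x\in\T=\R/2\pi\Z ,
\]
where $\T$ carries its normalized measure. A kick does not change $|u|$, so that the state $u^n$ just before the $n$-th kick solves
\begin{equation}\label{map}
u^{n+1}=\e^{i\tau\partial_x^2}F(u^n),\qquad F(z)=\e^{-ig|z|^2}z .
\end{equation}
This recursion is called the Gross--Pitaevskii map. For $g=\pm\tau$, it is the Lie splitting of the cubic Schr\"odinger equation (NLS), whose discretizations nearly conserve a modified energy under a CFL condition \cite{Faou}. Without a frequency restriction, the observed behaviour is very different. For irrational $\tau/\pi$ and solutions of unit mass, once many modes are populated, the kinetic energy and the distance between nearby solutions are predicted to follow the laws
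\begin{equation}\label{law}
\|\partial_xu^n\|_{L^2}^2\approx\lambda^n\|\partial_xu^0\|_{L^2}^2,\qquad
\|u^n-\tilde u^n\|_{L^2}^2\approx\lambda^n\|u^0-\tilde u^0\|_{L^2}^2,\qquad \lambda=1+4g^2 .
\end{equation}
Exponential heating was reported by Mieck and Graham \cite{MG}. The rate in \eqref{law} was proposed by Zhao et al.\ \cite{Zhao} for the energy and by Guarneri \cite{Gua} for the Lyapunov exponent; see also \cite{DDC}. (The coupling constant in \cite{Gua,DDC} is $2\pi|g|$.) These derivations agree well with simulations, but they assume diffusion, random phases or ergodicity. To our knowledge, no rigorous justification of \eqref{law} is available. There are two obstacles:
\begin{enumerate}
\item[(A)] There is no small parameter. The derivations of the wave kinetic equation \cite{DH1,DH2}, and the one-dimensional results in \cite{Vas}, expand the solution in a weak nonlinearity. In \eqref{map}, a single kick turns a Gaussian field into one that is far from Gaussian.
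\item[(B)] There is no fresh randomness. Gaussian limits are known for iterations that alternate a random matrix with a pointwise nonlinearity \cite{BM}, and effective dynamics were recently found for a fixed number of polynomial steps with certain deterministic symmetric matrices \cite{GJKP}. In \eqref{map}, the same deterministic group acts at every step, and one has to rule out that it refocuses what the previous steps have produced. Discrete space-time estimates on $\T$ do not exclude this: at frequencies $K\gg\tau^{-1/2}$, the $L^4$ estimate of \cite{ORS} loses a power of $\tau K^2$.
\end{enumerate}

In this work we prove \eqref{law} for the usual random data of wave turbulence theory. Let $\varphi\ge0$ be a nonzero even Lipschitz function supported in $[-1,1]$. For large $N$, we set
\[
u^0(x)=\sum_{k}\alpha_k\gamma_k\e^{ikx},\qquad \alpha_k=\varphi(k/N)\Big(\sum_l\varphi(l/N)^2\Big)^{-1/2}.
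\]
The $\gamma_k$ are independent and are either all standard complex Gaussians or all uniform on the unit circle. The initial covariance and the mean initial energy are
\[
\CC_N(x)=\sum_k\alpha_k^2\e^{ikx}\in[-1,1],\qquad E_N=\sum_kk^2\alpha_k^2\sim N^2 .
\]
For $q\in[\frac12,1]$, let $\tilde u^n$ be the solution with perturbed coefficients $\tilde\gamma_k$. In the Gaussian case, $\tilde\gamma_k=q\gamma_k+\sqrt{1-q^2}\,\gamma_k'$ with an independent copy $(\gamma_k')$. In the other case, $\tilde\gamma_k=\e^{i\epsilon\theta_k}\gamma_k$ with independent standard real Gaussians $\theta_k$ and $q=\e^{-\epsilon^2/2}$. In both cases $\E\gamma_k\overline{\tilde\gamma_k}=q$, and $\tilde u^n=u^n$ if $q=1$.

The statistics of the solution will be described by the iterates $\Psi^n$ of the map
\begin{equation}\label{Psi}
\Psi(z)=\frac{z}{\big(1+g^2(1-|z|^2)\big)^2},\qquad |z|\le1 .
\end{equation}
Let $Z^n$ be the centred circular Gaussian field with $\E Z^n(x)\overline{Z^n(y)}=\Psi^n(\CC_N(x-y))$, and put $A_n(x)=\int u^n(x+y)\overline{\tilde u^n(y)}\dd y$. For $q=1$, the Fourier coefficients of $A_n$ form the spectrum $|\widehat{u^n}(k)|^2$. Given $d\ge1$, we measure the error of this description by
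\[
\mathcal E_n=\sup_{q,x}\E\big|A_n(x)-\Psi^n(q\,\CC_N(x))\big|
+\sup_{\Phi,\,x_1,\dots,x_d}\big|\E\Phi\big((u^n(x_i))_{i}\big)-\E\Phi\big((Z^n(x_i))_{i}\big)\big| ,
\]
where $\Phi\in C^2(\mathbb C^d)$ has first and second derivatives bounded by one.

\begin{theorem}\label{main}
Let $\tau/\pi$ be irrational and $g_0>0$. The following holds uniformly for $|g|\le g_0$.
\begin{itemize}
\item[(i)] For every $n\ge0$, as $N\to\infty$,
\[
\mathcal E_n\to0,\qquad \E\Big|\frac{\|\partial_xu^n\|_{L^2}^2}{E_N}-(1+4g^2)^n\Big|\to0 .
\]
\item[(ii)] If $\tau/\pi$ is not a Liouville number, there exist $c,\delta>0$ such that, for $N$ large and
\begin{equation}\label{range}
0\le n\le c\,\frac{\log N}{(\log\log N)^2},
\end{equation}
we have $\mathcal E_n\le N^{-\delta}$. Moreover, with probability at least $1-N^{-\delta}$, for all $n$ in \eqref{range},
\[
\Big|\frac{\|\partial_xu^n\|_{L^2}^2}{(1+4g^2)^n\|\partial_xu^0\|_{L^2}^2}-1\Big|\le N^{-\delta}.
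\]
\item[(iii)] In the setting of {\rm(ii)}, let $q=1-N^{-4\delta}$. With probability at least $1-N^{-\delta}$, for all $n$ in \eqref{range},
\[
\Big|\frac{\|u^n-\tilde u^n\|_{L^2}^2}{(1+4g^2)^n\|u^0-\tilde u^0\|_{L^2}^2}-1\Big|\le N^{-\delta}.
\]
\end{itemize}
\end{theorem}

Case (i) establishes the energy law for every non-resonant period and at arbitrary coupling. An arithmetic condition is needed: for $\tau=2\pi$ we have $u^n=\e^{-ing|u^0|^2}u^0$, and the mean energy of Gaussian data equals $(1+4g^2n^2)E_N$. The cases (ii) and (iii) cover almost every $\tau$, and (iii) identifies the finite-time Lyapunov exponent $\frac12\log(1+4g^2)$ predicted in \cite{Gua}. The closure also explains the exponential momentum profiles seen in simulations; see Remark~\ref{profile}. We stress that the time interval \eqref{range} diverges with $N$ but is finite for each $N$. The limit $n\to\infty$ for one fixed datum is not treated here and remains open.

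For the Lie splitting of NLS, the theorem shows that the energy of high-frequency data grows like $(1+4\tau^2)^{t/\tau}\approx \e^{4\tau t}$, even for the least resonant step sizes. For weak kicks, it yields a kinetic equation, valid in one space dimension for arbitrarily long kinetic times.

\begin{cor}\label{kinetic}
Assume that $\tau/\pi$ is irrational and not Liouville, and that $g=g_N\to0$ with $|g|\ge(\log N)^{-\theta}$ for some $\theta<\frac12$. Let $\nu(t,\cdot)$ be the probability density solving
\begin{equation}\label{wke}
\partial_t\nu=2(\nu*\nu*\nu-\nu),\qquad \nu(0)=\varphi^2/\textstyle\int\varphi^2 .
\end{equation}
Then, for every $T>0$ and $y\in\R$,
\[
\max_{ng^2\le T}\E\Big|\sum_k|\widehat{u^n}(k)|^2\e^{iky/N}-\int_\R\nu(ng^2,\zeta)\e^{iy\zeta}\dd\zeta\Big|\to0\qquad (N\to\infty).
\]
\end{cor}

Equation \eqref{wke} is the four-wave kinetic equation with the constraint of energy conservation removed.

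The idea of the proof is the following. We regard $u^n(x)$ as a function of the initial random variables. By a second order Poincar\'e inequality \cite{Cha,NPR}, it is almost Gaussian if its Hessian is small, and this is the case if the kernel of the linearized flow is delocalized. As in the error analysis of \cite{Ignat,ORS}, we prove the dispersive estimate for a frequency filtered scheme and compare with the unfiltered problem afterwards. The kernel is split into its mean and its fluctuation. The mean is a Fourier multiplier. An approximate Galilean invariance shows that it equals the free symbol times a function of bounded variation, and this gives an $L^4$ estimate. The fluctuation over a time interval is controlled by the kernel over an interval of at most half the length, so that an induction closes.

\subsection*{Outline of the paper}
In section~\ref{sec:exact}, we prove moment bounds for the exact solution. Section~\ref{sec:closure} collects the properties of $\Psi$. In section~\ref{sec:filter}, we introduce the filtered scheme, state the dispersive estimate for its linearization and deduce that its solution is almost Gaussian. The local and global errors of the closure are analyzed in sections~\ref{sec:local} and~\ref{sec:global}, and the main results are proven in section~\ref{sec:proof}. The proof of the dispersive estimate is given in section~\ref{sec:key}.

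\subsection*{Notations}
We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $\varphi$, $g_0$, $d$ and a fixed cutoff function; further dependencies are indicated by subscripts. We set $e_k=\e^{ikx}$ and $U=\e^{i\tau\partial_x^2}$, and we identify $\mathbb C$ with $\R^2$, so that derivatives and linear operators are real-linear. The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$, the operator norm by $\|\cdot\|$ and the Schatten norms by $\|\cdot\|_{S_r}$. For a trigonometric polynomial $w$ of degree at most $K$, we use the inequalities of Bernstein and Nikolskii,
\begin{equation}\label{BN}
\|\partial_xw\|_{L^p}\le K\|w\|_{L^p},\qquad \|w\|_{L^\infty}\lesssim K^{1/p}\|w\|_{L^p},\qquad 1\le p\le\infty .
\end{equation}

\section{Estimates of the exact solution}\label{sec:exact}

For both types of data, we can write $(\gamma_k,\tilde\gamma_k)=(H(\xi_k),\tilde H(\xi_k))$ with independent standard Gaussian vectors $\xi_k\in\R^4$ and smooth functions $H,\tilde H$ whose first and second derivatives are bounded uniformly in $q$. For uniform phases, take $H(s)=\e^{2\pi i\omega(s_1)}$, where $\omega$ is the normal distribution function. All random variables are thus functions of the finite-dimensional Gaussian vector $\xi=(\xi_k)_{|k|\le N}$. The symbols $\nabla$ and $D$, when applied to a random variable, refer to $\xi$. The coefficients satisfy
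\begin{equation}\label{alpha}
\alpha_k\lesssim N^{-1/2},\qquad |\alpha_k-\alpha_{k-1}|\lesssim N^{-3/2},\qquad \alpha_k=0\quad\text{for }|k|\ge N .
\end{equation}
In particular, $Du^0$ has norm $\lesssim N^{-1/2}$ as an operator with values in $L^2$. We shall often use the Gaussian Poincar\'e inequality (see \cite{Pis}): for every integrable, locally Lipschitz function $X$ of $\xi$,
\begin{equation}\label{poinc}
\|X-\E X\|_p\lesssim\sqrt p\,\|\nabla X\|_p,\qquad p\ge2 .
\end{equation}

The joint law of $(u^0,\tilde u^0)$ is invariant under translations (\emph{stationarity}) and under multiplication by a constant phase (\emph{gauge invariance}). Both properties are preserved by \eqref{map} and by the filtered scheme below. Hence all our fields are centred and have zero pseudo-covariance. By conservation of mass, $\E|u^n(x)|^2=1$.

The next lemma holds for every $\tau$. It is only needed for the energy law in case (i).

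\begin{lemma}\label{moments}
Let $\partial_N=N^{-1}\partial_x$. For all integers $j,s\ge0$ and $2\le r<\infty$, we have
$\|\partial_N^su^j\|_{L^r(\Omega\times\T)}\lesssim_{j,s,r}1$.
\end{lemma}

\begin{proof}
The derivatives of $F$ grow polynomially, so that $u^j$ is a smooth function of $\xi$ with values in every $H^s$, and its norms grow polynomially in $\xi$. Let $P=1+\partial_N$. For a scalar or matrix-valued function $V$, we have the Kato--Seiler--Simon inequality
\begin{equation}\label{KSS}
\|VP^{-1}\|_{S_r}\lesssim N^{1/r}\|V\|_{L^r},\qquad 2\le r\le\infty ,
\end{equation}
which is immediate for $r=2,\infty$ and follows in general by interpolation \cite[Chapter~4]{Sim}. For a random operator $T$ with values in $L^2$, put $[T]_r=N^{1/2-1/r}\big\|\,\|T\|_{S_r}\big\|_r$. We claim that
\begin{equation}\label{claim}
[\partial_N^sDu^j]_r\lesssim_{j,s,r}1\qquad\text{for all }s,r .
\end{equation}

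We first show that \eqref{claim} for a given $j$ implies the lemma for this $j$. Let $T=\partial_N^sDu^j$ and let $\rho(x)$ be the Euclidean norm of $\nabla\partial_N^su^j(x)$. For scalar $V$ and $1/r+1/r'=1/2$, H\"older's inequality for Schatten norms and \eqref{KSS} give
\[
\|V\rho\|_{L^2}=\|VT\|_{S_2}\lesssim N^{1/r'}\|V\|_{L^{r'}}\|PT\|_{S_r}.
\]
By duality, $\|\rho\|_{L^r(\Omega\times\T)}\lesssim[PT]_r$. Since $\partial_N^su^j(x)$ is centred, we conclude with \eqref{poinc}.

For $j=0$, \eqref{claim} holds since the operator has rank $\lesssim N$ and norm $\lesssim N^{-1/2}$. Assume it for $j$. By the Leibniz rule, $\partial_N^sDu^{j+1}$ is a linear combination of the operators $UV_{s-l}\,\partial_N^lDu^j$ with $V_l=\partial_N^l(DF(u^j))$. The $V_l$ are bounded in every $L^r(\Omega\times\T)$ by the chain rule and the first part of the proof. Finally, \eqref{KSS} yields $[VT]_r\lesssim\|V\|_{L^{2r}(\Omega\times\T)}[PT]_{2r}$, and \eqref{claim} follows for $j+1$.
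\end{proof}

\section{The closure map}\label{sec:closure}

The effect of one kick on the covariance of a Gaussian field is known in optics \cite{Man}. We include the computation.

\begin{lemma}\label{gauss}
Let $(Z_1,Z_2)$ be a centred circular Gaussian vector with $\E|Z_1|^2=\E|Z_2|^2=m$ and $\E Z_1\overline{Z_2}=z$. Then
\[
\E F(Z_1)\overline{F(Z_2)}=\frac{z}{\big(1+g^2(m^2-|z|^2)\big)^2}.
\]
The right-hand side is Lipschitz on the set $\{|z|\le m\le1\}$, with constant $\lesssim1$.
\end{lemma}

\begin{proof}
By continuity, we may assume that the covariance matrix $\Sigma$ is invertible. With $B=\operatorname{diag}(ig,-ig)$, Gaussian integration gives
$\E[ZZ^*\e^{-Z^*BZ}]=(I+\Sigma B)^{-1}\Sigma/\det(I+\Sigma B)$.
The determinant equals $1+g^2(m^2-|z|^2)$, and the $(1,2)$ entry of $(I+\Sigma B)^{-1}\Sigma$ is $z/\det(I+\Sigma B)$. The last assertion holds since the set is convex and the denominator is at least one on it.
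\end{proof}

Expanding \eqref{Psi}, we find that
\begin{equation}\label{series}
\Psi(z)=\sum_{l\ge0}\pi_l\,|z|^{2l}z,\qquad \pi_l=\frac{(l+1)g^{2l}}{(1+g^2)^{l+2}},\qquad \sum_l\pi_l=1 .
\end{equation}
Hence $\Psi$ maps the closed unit disc into itself and preserves positive definite functions. In particular, the fields $Z^n$ exist. On $[-1,1]$, the function $\Psi$ is smooth, with $\Psi(1)=1$ and $\Psi'(1)=\lambda$.

\begin{lemma}\label{second}
We have $\Psi^n(\CC_N(x))=\sum_kb_k\e^{ikx}$ with $b_k\ge0$ and
\[
\sum_kk^2b_k=\lambda^nE_N,\qquad \sum_kk^4b_k\le C^nN^4 .
\]
Moreover, $|1-\Psi^n(q)-\lambda^n(1-q)|\le C^n(1-q)^2$ for $q\in[0,1]$.
\end{lemma}

\begin{proof}
The chain rule gives $(\Psi^n)'(1)=\lambda^n$ and $|(\Psi^n)''|\le C^n$ on $[-1,1]$. The last estimate is thus Taylor's formula. Since $\CC_N$ is even and $\CC_N(0)=1$, the second and fourth derivatives of $\Psi^n\circ\CC_N$ at zero are $\lambda^n\CC_N''(0)$ and $\lambda^n\CC_N^{(4)}(0)+3(\Psi^n)''(1)\CC_N''(0)^2$.
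\end{proof}

\begin{rem}\label{profile}\rm
Let $g\neq0$ and let $\CC(y)=1-\frac12\sigma^2y^2+o(y^2)$ be the limit of $\CC_N(y/N)$. By Theorem~\ref{main}(i), the distribution of $k/N$ under the spectrum of $u^n$ converges to the law with characteristic function $\Psi^n(\CC(y))$. By \eqref{series}, $\Psi^n(z)=\E z^{Y_n}$ for real $z$, where $Y_n$ is a Galton--Watson process with mean offspring $\lambda$. The martingale $\lambda^{-n}Y_n$ converges almost surely and in $L^2$ to some $W$ (see \cite{AN}). Therefore $\Psi^n(\CC(y\sigma^{-1}\lambda^{-n/2}))\to\E\e^{-Wy^2/2}$. The rescaled spectrum thus tends to a universal profile, the law of $X=\sqrt W\mathcal N$ with an independent standard normal variable $\mathcal N$. We have $\E\e^{sX}=M(s^2/2)$ with $M(t)=\E\e^{tW}$. For small $t>0$, $M(t)$ is finite, as follows by iterating $\Psi(\e^t)\le\e^{\lambda t+Ct^2}$. For large $t$ it is infinite, since $M(t)\ge\e^t$ and $M(\lambda t)=\sum_l\pi_lM(t)^{2l+1}$, and this series has a finite radius of convergence. In this sense, the profile has exponential tails.
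\end{rem}

\section{The filtered scheme and its linearization}\label{sec:filter}

From now on, we fix a final time $n\ge1$, a parameter $R\ge R_0$ with $R_0$ a large constant, and an integer $p$ with $4\le p\le R$. We write
\[
X\prec Y\qquad\text{if}\qquad X\le R^{Cn}Y .
\]
Note that factors $C^n$, $n$ and $\sqrt p$ are absorbed by this notation. Let $\chi$ be a smooth even function with values in $[0,1]$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. We set
\[
f(z)=\chi(|z|/R)F(z),\qquad K_j=R^{5j}N,\qquad K=2K_n,\qquad S_j=\chi(-i\partial_x/K_j)\,U ,
\]
and define the filtered scheme by
\begin{equation}\label{filtered}
v^{j+1}=S_{j+1}f(v^j),\qquad v^0=u^0 .
\end{equation}
The solution with datum $\tilde u^0$ is denoted by $\tilde v^j$. We have $|f(z)|\le|z|$ and $|f|+|Df|+|D^2f|\le R^4$. For $j\le n$, $v^j$ is a trigonometric polynomial of degree at most $2K_j\le K\prec N$, and $\|v^j\|_{L^2}\le\|u^0\|_{L^2}$.

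Let $D_j$ be the multiplication by the $2\times2$ matrix $Df(v^j(x))$. For $0\le a<b\le n$, the linearized flow is
\[
G_{b,a}=S_bD_{b-1}S_{b-1}\cdots D_{a+1}S_{a+1}.
\]
Its kernel $G_{b,a}(x,y)$ is a matrix-valued trigonometric polynomial of degree at most $K$ in each variable. We further set $M_0=I$, $M_b=G_{b,0}D_0$ and $L_b=Dv^b=M_bDu^0$. For every realization, we have
\begin{equation}\label{trivial}
\|G_{b,a}\|+\|M_b\|\prec1,\qquad\|L_b\|\prec N^{-1/2},\qquad
\sup_x\|G_{b,a}(x,\cdot)\|_{L^2}^2+\sup_y\|G_{b,a}(\cdot,y)\|_{L^2}^2\prec N .
\end{equation}
The last bound follows from the first one and \eqref{BN}, applied to the range of $G_{b,a}$ and of its adjoint. It implies $|G_{b,a}(x,y)|\prec N$. Our key estimate improves on this by a power of
\[
Q=\min\big\{h\in\mathbb N,\ h\ge1:\ \dist(h\tau/\pi,\Z)\le2N^{-1/2}\big\}.
\]
By Dirichlet's theorem, $Q\le N^{1/2}$. If $\tau/\pi$ is irrational, then $Q\to\infty$ as $N\to\infty$.

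\begin{lemma}\label{key}
For $0\le a<b\le n$ and $x\in\T$, we have
\[
\Big\|\sup_y|G_{b,a}(x,y)|\Big\|_p\le R^{Cn\log(2n)}\,Q^{-1/4}N .
\]
\end{lemma}

We defer the proof to section~\ref{sec:key} and first draw the consequences. They rely on the following form of the second order Poincar\'e inequality of \cite{Cha,NPR}.

\begin{lemma}\label{stein}
Let $X=X(\xi)$ be a centred random vector in $\R^m$ with covariance $\Sigma$, of class $C^2$ with bounded second derivatives. Assume that $|\nabla X_i|\le\mu_1$ everywhere and that the operator norm of the Hessian $D^2X_i$ is at most $\mu_2$ in $L^p(\Omega)$. Then, for every centred Gaussian vector $Z$ with covariance $\Sigma'$ and every $\Phi\in C^2(\R^m)$ with bounded second derivatives,
\begin{align}
|\E\Phi(X)-\E\Phi(Z)|&\lesssim_m\|D^2\Phi\|_{L^\infty}\big(\mu_1\mu_2+|\Sigma-\Sigma'|\big),\label{stein1}\\
\|X_i\|_{2p}^2&\lesssim p\,\big(\Sigma_{ii}+\sqrt p\,\mu_1\mu_2\big).\label{stein2}
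\end{align}
\end{lemma}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, let $\xi^t=t\xi+\sqrt{1-t^2}\,\xi'$, and put
\[
\Gamma_{ij}=\int_0^1\nabla X_i(\xi^t)\cdot\nabla X_j(\xi)\dd t .
\]
Gaussian integration by parts gives $\frac{\mathrm d}{\mathrm dt}\E[X_i(\xi^t)Y(\xi)]=\E[\nabla X_i(\xi^t)\cdot\nabla Y(\xi)]$. Integrating this identity for $Y=\phi(X)$, we obtain
\begin{equation}\label{ibp}
\E[X_i\phi(X)]=\sum_j\E[\Gamma_{ij}\,\partial_j\phi(X)]
\end{equation}
for every $C^1$ function $\phi$ whose gradient has polynomial growth. In particular, $\E\Gamma=\Sigma$. The gradient of $\Gamma_{ij}$ with respect to $(\xi,\xi')$ has $L^p$ norm at most $2\mu_1\mu_2$. By \eqref{poinc}, $\|\Gamma_{ij}-\Sigma_{ij}\|_r\lesssim\sqrt r\,\mu_1\mu_2$ for $2\le r\le p$. If $Z$ is independent of $(\xi,\xi')$, then \eqref{ibp} yields
\[
\frac{\mathrm d}{\mathrm dt}\E\Phi(\sqrt t\,X+\sqrt{1-t}\,Z)=\frac12\sum_{i,j}\E\big[(\Gamma_{ij}-\Sigma_{ij}')\,\partial_{ij}\Phi(\sqrt t\,X+\sqrt{1-t}\,Z)\big],
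\]
and \eqref{stein1} follows. For \eqref{stein2}, we use \eqref{ibp} and H\"older's inequality to write
$\E X_i^{2p}=(2p-1)\E[\Gamma_{ii}X_i^{2p-2}]\le2p\,\|\Gamma_{ii}\|_p\|X_i\|_{2p}^{2p-2}$.
\end{proof}

\begin{proposition}\label{hessian}
There exists a constant $C_*$ such that the following holds with
\[
\kappa=R^{C_*n\log(2n)}\,Q^{-1/8}.
\]
Every vector formed by real and imaginary parts of values $v^b(x)$ and $\tilde v^b(x')$, $b\le n$, satisfies the assumptions of Lemma~\ref{stein} with $R^9\mu_1\mu_2\le\kappa$. In particular,
\begin{equation}\label{subgauss}
\|v^b(x)\|_{2p}\lesssim\sqrt p\qquad\text{if }\kappa\le1 .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider $v^b(x)$, the argument for $\tilde v^b$ being the same. From \eqref{BN} and \eqref{trivial}, we get $|\nabla v^b(x)|\prec1$. Differentiating \eqref{filtered} twice, we find that
\[
D^2v^b[\zeta,\zeta']=M_bD^2u^0[\zeta,\zeta']+\sum_{l<b}G_{b,l}\big(D^2f(v^l)[L_l\zeta,L_l\zeta']\big).
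\]
Let $\mathcal G=\max_{l<b}\sup_y|G_{b,l}(x,y)|$, with $\mathcal G=0$ if $b=0$, and $Y_{k,\theta}=(M_b(\theta e_k))(x)$ for $|k|\le N$ and $\theta\in\{1,i\}$. The first term above is a sum over $k$, and its $k$-th summand involves only $\zeta_k$ and $\zeta'_k$. In the second term, we estimate the argument of $G_{b,l}$ in $L^1$. With \eqref{alpha} and \eqref{trivial}, this gives
\begin{equation}\label{hess}
\|D^2v^b(x)\|\prec N^{-1/2}\max_{k,\theta}|Y_{k,\theta}|+N^{-1}\mathcal G .
\end{equation}
By Lemma~\ref{key}, $\|\mathcal G\|_p\le\beta N$ with $\beta=R^{Cn\log(2n)}Q^{-1/4}$.

It remains to estimate $Y_{k,\theta}$. The operator $\E M_b$ commutes with translations, so that it maps $\theta e_k$ to a combination of $e_k$ and $e_{-k}$. Hence $|\E Y_{k,\theta}|\prec1$. Differentiating the factors $D_l$ in $M_b$, we obtain
\[
|\nabla Y_{k,\theta}|^2\prec N^{-1}\sum_{l<b}\int|G_{b,l}(x,y)|^2\,|(M_l(\theta e_k))(y)|^2\dd y .
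\]
This is $\prec N^{-1}\mathcal G^2$. Further, the functions $\theta e_k$ are orthonormal over $\R$, so that \eqref{BN} and \eqref{trivial} give $\sum_{k,\theta}|(M_l(\theta e_k))(y)|^2\prec N$. Therefore, we also have $\sum_{k,\theta}|\nabla Y_{k,\theta}|^2\prec N$. Using \eqref{poinc} and these two bounds, we get
\[
\Big\|\max_{k,\theta}|Y_{k,\theta}|\Big\|_p\prec1+\Big(\E\sum_{k,\theta}|\nabla Y_{k,\theta}|^p\Big)^{1/p}
\prec1+\big(N\cdot N^{-(p-2)/2}\,\E\mathcal G^{p-2}\big)^{1/p}\le1+N^{1/2}\beta^{1-2/p}.
\]
Since $1-2/p\ge1/2$ and $Q\le N^{1/2}$, the $L^p$ norm of \eqref{hess} is at most $R^{Cn\log(2n)}Q^{-1/8}$. This proves the first assertion, and \eqref{subgauss} follows from \eqref{stein2}.
\end{proof}

\section{Local error of the closure}\label{sec:local}

In this section we compare one step of the evolution of the exact covariance
\[
\CC^j(x)=\E\,u^j(x)\overline{\tilde u^j(0)}=\E A_j(x)
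\]
with one step of $\Psi$. Note that $|\CC^j|\le1$ and $\CC^0=q\,\CC_N$. The filtering error is measured by
\[
\eta=\max_{j\le n}\|u^j-v^j\|_{L^2(\Omega\times\T)}+\max_{j<n}\|F(u^j)-f(v^j)\|_{L^2(\Omega\times\T)} .
\]
By stationarity, these norms are equal to the $L^2(\Omega)$ norms at any fixed point. They do not change if $(u,v)$ is replaced by $(\tilde u,\tilde v)$.

\begin{lemma}[Local error]\label{local}
For $j<n$, we have $\ \sup_x|\CC^{j+1}(x)-\Psi(\CC^j(x))|\lesssim\eta+\kappa+\e^{-R}$.
\end{lemma}

\begin{proof}
The operator $U$ is unitary and commutes with translations. Hence
\[
\CC^{j+1}(x)=\E F(u^j(x))\overline{F(\tilde u^j(0))}=\E f(v^j(x))\overline{f(\tilde v^j(0))}+O(\eta).
\]
Let $(Z_1,Z_2)$ be the centred Gaussian vector with the same covariance as $(v^j(x),\tilde v^j(0))$. It is circular by gauge invariance. In the notation of Lemma~\ref{gauss}, its parameters satisfy $1-2\eta\le m\le1$ and $|z-\CC^j(x)|\le2\eta$. The second derivatives of $f(z_1)\overline{f(z_2)}$ are $\lesssim R^8$. By \eqref{stein1} and Proposition~\ref{hessian}, we thus have
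\[
\E f(v^j(x))\overline{f(\tilde v^j(0))}=\E f(Z_1)\overline{f(Z_2)}+O(\kappa).
\]
Since $\|F(Z_i)-f(Z_i)\|_2\le\|Z_i1_{|Z_i|>R}\|_2\lesssim\e^{-R}$, the assertion follows from Lemma~\ref{gauss}.
\end{proof}

\section{Global error analysis}\label{sec:global}

We first sum the local errors. Let $B_j(x)=\int v^j(x+y)\overline{\tilde v^j(y)}\dd y$, so that
\begin{equation}\label{AB}
\E|A_j(x)-B_j(x)|\le2\eta .
\end{equation}

\begin{proposition}\label{global}
For $j\le n$, we have $\ \mathcal E_j\le C^n(\eta+\kappa+\e^{-R})$.
\end{proposition}

\begin{proof}
Denote a quantity of this size by $\varepsilon$. As $\Psi$ is Lipschitz on the unit disc, Lemma~\ref{local} gives $|\CC^j-\Psi^j(q\,\CC_N)|\le\varepsilon$. Next, \eqref{trivial} shows that
$|\nabla B_j(x)|\prec N^{-1/2}(\|u^0\|_{L^2}+\|\tilde u^0\|_{L^2})$.
By \eqref{poinc}, we get $\E|B_j-\E B_j|\le\kappa$, after enlarging $C_*$ if necessary. With \eqref{AB}, this yields $\E|A_j-\CC^j|\le4\eta+\kappa$, which bounds the first term of $\mathcal E_j$.

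For the second term, we take $q=1$ and replace $u^j$ by $v^j$ at a cost $\lesssim\eta$. The covariances of $(v^j(x_i))_i$ and $(Z^j(x_i))_i$ differ by $\lesssim\eta+\varepsilon$. We conclude with \eqref{stein1} and Proposition~\ref{hessian}.
\end{proof}

It remains to estimate $\eta$. We do this for two choices of the parameters.

\begin{lemma}\label{etasoft}
If $p=4$ and $\kappa\le1$, then $\eta\lesssim_nR^{-3^{-n}}$.
\end{lemma}

\begin{proof}
We start from $|F(z)-F(w)|\le|z-w|+|w|\min\big(2,|g|\,\big||z|^2-|w|^2\big|\big)$. The last term is at most $2|z-w|$ if $|z-w|\ge|w|$, and at most $3|g||w|^2|z-w|$ otherwise. It is also at most $2|w|^2/\rho$ if $|w|>\rho$. Hence, for every $\rho>0$,
\[
|F(z)-F(w)|\lesssim(1+\rho^2)|z-w|+|w|^2/\rho,\qquad |F(w)-f(w)|\le|w|^2/R .
\]
Let $\eta_j=\|u^j-v^j\|_{L^2(\Omega\times\T)}\le2$. By \eqref{subgauss}, $v^j$ is bounded in $L^4(\Omega\times\T)$. Optimizing in $\rho$, we get
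\[
\|F(u^j)-f(v^j)\|_{L^2(\Omega\times\T)}\lesssim\eta_j^{1/3}+R^{-1}.
\]
By \eqref{BN}, the filter contributes
\[
\|(U-S_{j+1})f(v^j)\|_{L^2}\le K_{j+1}^{-1}\|\partial_xf(v^j)\|_{L^2}\le2R^{-1}\|u^0\|_{L^2}.
\]
Consequently, $\eta_{j+1}\lesssim\eta_j^{1/3}+R^{-1}$. Since $\eta_0=0$, the result follows by induction.
\end{proof}

\begin{lemma}\label{etahard}
Let $R=\log N$, $p=\lfloor\log N\rfloor$ and $n\le\log N/(\log\log N)^2$, and assume that $\kappa\le1$. For $N$ large, we have $\eta\le N^{-1}$. Moreover, with probability at least $1-N^{-40}$,
\[
\|v^j\|_{L^\infty}\le R,\qquad\|u^j-v^j\|_{H^1}\le N^{-7},\qquad j\le n .
\]
\end{lemma}

\begin{proof}
Here $R^{Cn}=N^{o(1)}$, so that $K\le N^2$ and $K^{1/(2p)}\lesssim1$. From \eqref{BN} and \eqref{subgauss}, we get $\E\|v^j\|_{L^\infty}^{2p}\le(C\sqrt p)^{2p}$. By Markov's inequality, the event $\Omega_0=\{\max_{j\le n}\|v^j\|_{L^\infty}\le R\}$ has probability at least $1-(n+1)(C/\sqrt{\log N})^{2p}\ge1-N^{-40}$. We work on $\Omega_0$, where $f(v^j)=F(v^j)$.

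Let $j<n$ and $\sigma=(R^2K_j)^{-1}$. The function $P=|v^j|^2$ is a real trigonometric polynomial of degree at most $4K_j$, bounded by $R^2$. By Taylor's formula and \eqref{BN}, the entire extensions of $v^j$ and $P$ satisfy
\[
|v^j(x+iy)|\lesssim R,\qquad|P(x+iy)-P(x)|\le R^2(\e^{4K_j\sigma}-1)\lesssim1,\qquad|y|\le\sigma .
\]
Thus $F(v^j)=v^j\e^{-igP}$ is bounded by $CR$ in this strip, and its Fourier coefficients are $\lesssim R\e^{-\sigma|k|}$. As $\sigma K_{j+1}=(\log N)^3$, we deduce that
\[
\|(U-S_{j+1})F(v^j)\|_{H^1}\le N^{-11}.
\]

Let $w^j=u^j-v^j$ and $\|w\|_*=\|w\|_{L^2}+K^{-1}\|\partial_xw\|_{L^2}$. On the disc $|z|\le R+1$, we have $|DF|\lesssim R^2$ and $|D^2F|\lesssim R^3$. Further, $\|\partial_xv^j\|_{L^\infty}\le KR$ and
\[
\partial_x\big(F(u^j)-F(v^j)\big)=DF(u^j)\partial_xw^j+\big(DF(u^j)-DF(v^j)\big)\partial_xv^j .
\]
As long as $\|w^j\|_{L^\infty}\le1$, this gives $\|F(u^j)-F(v^j)\|_*\le R^5\|w^j\|_*$ and hence
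\[
\|w^{j+1}\|_*\le R^5\|w^j\|_*+N^{-10}.
\]
Since $\|w\|_{L^\infty}\lesssim\|w\|_{H^1}\le K\|w\|_*$, an induction shows that $\|w^j\|_*\le jR^{5j}N^{-10}\le N^{-9}$ for all $j\le n$. This proves the $H^1$ bound. Outside $\Omega_0$, the differences in the definition of $\eta$ are bounded in $L^2(\T)$ by $2\|u^0\|_{L^2}$, whose fourth moment is $\lesssim1$. Hence $\eta\lesssim N^{-8}+\mathbb P(\Omega_0^c)^{1/4}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

To pass from covariances to energies, we observe that for $b_k\ge0$, $B(x)=\sum_kb_k\e^{ikx}$ and $h>0$,
\begin{equation}\label{diff}
\Big|\sum_kk^2b_k-\frac2{h^2}\operatorname{Re}\big(B(0)-B(h)\big)\Big|\le\frac{h^2}{12}\sum_kk^4b_k .
\end{equation}

We first prove (i). We may assume $n\ge1$, since the estimates below cover all times $j\le n$. Take $p=4$ and fix $R$. As $N\to\infty$, we have $Q\to\infty$ and thus $\kappa\to0$. Proposition~\ref{global} and Lemma~\ref{etasoft} give $\limsup_N\mathcal E_j\lesssim_nR^{-3^{-n}}$. Since $R$ is arbitrary, $\mathcal E_j\to0$. We now apply \eqref{diff} to $A_j$ with $q=1$ and to $\Psi^j\circ\CC_N$. By Lemmas~\ref{moments} and~\ref{second},
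\[
\E\big|\|\partial_xu^j\|_{L^2}^2-\lambda^jE_N\big|\lesssim_nh^{-2}\mathcal E_j+h^2N^4 .
\]
Optimizing in $h$, we obtain the bound $\mathcal E_j^{1/2}N^2=o(E_N)$.

We next prove (ii). By assumption, there are $c_1>0$ and $r\ge1$ such that $\dist(h\tau/\pi,\Z)\ge c_1h^{-r}$ for all integers $h\ge1$. Hence $Q\gtrsim_\tau N^{1/(2r)}$. We choose
\[
\delta=\frac1{400r},\qquad c=\frac{\delta}{C_*+1},\qquad n=\Big\lfloor\frac{c\log N}{(\log\log N)^2}\Big\rfloor,\qquad R=\log N,\qquad p=\lfloor\log N\rfloor .
\]
Then $R^{n\log(2n)}\le N^c$, so that $\kappa\lesssim_\tau N^{-24\delta}$. Moreover, $R^{Cn}=N^{o(1)}$. For $N$ large, Proposition~\ref{global} and Lemma~\ref{etahard} yield
\begin{equation}\label{final}
\mathcal E_j+2\eta\le N^{-12\delta},\qquad j\le n .
\end{equation}
We apply \eqref{diff} to $B_j$ with $q=1$ and to $\Psi^j\circ\CC_N$. Using \eqref{AB}, Lemma~\ref{second} and $\E\|\partial_x^2v^j\|_{L^2}^2\le K^4$, and taking $h=N^{-3\delta}/K$, we get
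\[
\E\big|\|\partial_xv^j\|_{L^2}^2-\lambda^jE_N\big|\lesssim h^{-2}N^{-12\delta}+h^2K^4\lesssim N^{2-5\delta}.
\]
By Markov's inequality, outside an event of probability $O(nN^{-3\delta})$, we have
\[
\|\partial_xv^j\|_{L^2}^2=\lambda^jE_N\big(1+O(N^{-2\delta})\big)\qquad\text{for all }j\le n .
\]
Lemma~\ref{etahard} allows us to replace $v^j$ by $u^j$. Dividing by the same relation for $j=0$, we obtain (ii).

It remains to prove (iii). We have $\|u^j-\tilde u^j\|_{L^2}^2=\|u^j\|_{L^2}^2+\|\tilde u^j\|_{L^2}^2-2\operatorname{Re}A_j(0)$. The first two terms have the law of $A_j(0)$ for $q=1$. Hence \eqref{final} gives
\[
\E\big|\|u^j-\tilde u^j\|_{L^2}^2-2(1-\Psi^j(q))\big|\le4N^{-12\delta}.
\]
For $1-q=N^{-4\delta}$, Lemma~\ref{second} shows that $1-\Psi^j(q)=\lambda^jN^{-4\delta}(1+O(N^{-3\delta}))$. By Markov's inequality, outside an event of probability $O(nN^{-6\delta})$,
\[
\|u^j-\tilde u^j\|_{L^2}^2=2\lambda^jN^{-4\delta}\big(1+O(N^{-2\delta})\big)\qquad\text{for all }j\le n ,
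\]
and we conclude as before. \qed

\begin{proof}[Proof of Corollary~\ref{kinetic}]
Equation \eqref{wke} is an ordinary differential equation in $L^1(\R)$ which preserves positivity, evenness and unit mass. It therefore has a global solution. For fixed $y$, the Fourier transform $z(t)\in[-1,1]$ of this solution satisfies $z'=-2z(1-z^2)$. Uniformly on $[-1,1]$, we have
\[
\Psi(z)=z-2g^2z(1-z^2)+O(g^4),\qquad |\Psi'(z)|\le1+Cg^2 .
\]
Thus $\Psi$ is a consistent and stable one-step method with step size $g^2$, and
\[
|\Psi^n(\CC_N(y/N))-z(ng^2)|\lesssim_Tg^2+|\CC_N(y/N)-z(0)|\to0,\qquad ng^2\le T .
\]
Since $n\le T(\log N)^{2\theta}$ lies in the range \eqref{range} for $N$ large, the result follows from Theorem~\ref{main}(ii).
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec:key}

For a random kernel $G$, we set $\mathcal N(G)=N^{1/p-1}\|G\|_{L^p(\Omega\times\T^2)}$. By stationarity, $\E\int|G_{b,a}(x,y)|^p\dd y$ does not depend on $x$. In view of \eqref{BN}, it thus suffices to prove that
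\begin{equation}\label{goal}
\mathcal N(G_{b,a})\le R^{Cn\log(2n)}Q^{-1/4}.
\end{equation}
We shall actually prove the two estimates
\begin{align}
\mathcal N(\E G_{b,a})&\prec Q^{-1/4},\label{mean}\\
\mathcal N(G_{b,a}-\E G_{b,a})&\prec\sum_{a<l<b}\min\big(\mathcal N(G_{b,l}),\mathcal N(G_{l,a})\big).\label{fluct}
\end{align}
Let us check that they imply \eqref{goal}. Put $\mathcal N_t=\max_{b-a\le t}\mathcal N(G_{b,a})$. For $a<l<b$, one of the lengths $b-l$ and $l-a$ is at most $(b-a)/2$. Hence
\[
\mathcal N_1\le R^{Cn}Q^{-1/4},\qquad \mathcal N_t\le R^{Cn}\big(Q^{-1/4}+\mathcal N_{\lfloor t/2\rfloor}\big),\quad 2\le t\le n ,
\]
and at most $\log_2n$ iterations give \eqref{goal}.

We begin with \eqref{fluct}. Differentiating the factors $D_l$ of $G_{b,a}$, we get
\[
DG_{b,a}(x,y)[\zeta]=\sum_{a<l<b}\int G_{b,l}(x,z)\,D^2f(v^l(z))[(L_l\zeta)(z),\cdot\,]\,G_{l,a}(z,y)\dd z .
\]
By Cauchy--Schwarz and \eqref{trivial},
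\[
|\nabla G_{b,a}(x,y)|\prec N^{-1/2}\sum_{a<l<b}I_l(x,y)^{1/2},\qquad I_l(x,y)=\int|G_{b,l}(x,z)|^2|G_{l,a}(z,y)|^2\dd z .
\]
Let $M\prec N$ be the deterministic bound for the squared $L^2$ norms of rows and columns in \eqref{trivial}. H\"older's inequality with the weight $|G_{l,a}(z,y)|^2$ gives
\[
I_l(x,y)^{p/2}\le M^{p/2-1}\int|G_{b,l}(x,z)|^p|G_{l,a}(z,y)|^2\dd z .
\]
Integrating in $y$ and then in $x$, we find that $\iint I_l^{p/2}\le M^{p/2}\iint|G_{b,l}|^p$. By symmetry, the same bound holds with $G_{l,a}$ in place of $G_{b,l}$. We now apply \eqref{poinc} for each $(x,y)$ and integrate. This proves \eqref{fluct}.

We turn to \eqref{mean}. Multiplying the datum by $\e^{i\theta}$ conjugates $G_{b,a}$ by $\e^{i\theta}$, and translating the datum conjugates it by the translation. Consequently, $\E G_{b,a}$ is complex-linear and commutes with translations. It is a Fourier multiplier whose symbol $m(k)$ vanishes for $|k|>K$ and satisfies $|m(k)|\prec1$. With $t=b-a$, we write
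\[
m(k)=\e^{-it\tau k^2}\beta(k).
\]
We claim that
\begin{equation}\label{BV}
\sum_k|\beta(k+1)-\beta(k)|\prec1 .
\end{equation}
To see this, we use the Galilean transformations
\[
(\mathcal B_jw)(x)=\e^{i(x-j\tau)}w(x-2j\tau),\qquad \mathcal B_je_k=\e^{-ij\tau(2k+1)}e_{k+1}.
\]
They satisfy $f(\mathcal B_jw)=\mathcal B_jf(w)$ and $\mathcal B_jS_j=S_j'\mathcal B_{j-1}$, where $S_j'=\chi((-i\partial_x-1)/K_j)\,U$. Hence $\mathcal B_jv^j$ solves the scheme \eqref{filtered} with $S_j'$ in place of $S_j$, and the linearized flow along this solution is $\mathcal B_bG_{b,a}\mathcal B_a^{-1}$. Its datum $e_1u^0$ has the same law as
\[
v'^0=\sum_k\alpha_{k-1}\gamma_ke_k .
\]
Let $v'^j$, $D_j'$ and $G'_{b,a}$ belong to the scheme with the operators $S_j'$ and the datum $v'^0$. It follows that $\E G_{b,a}'=\mathcal B_b(\E G_{b,a})\mathcal B_a^{-1}$. This is the multiplier with symbol
\[
m'(k+1)=\e^{-it\tau(2k+1)}m(k)=\e^{-it\tau(k+1)^2}\beta(k),
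\]
so that $|\beta(k+1)-\beta(k)|=|m(k+1)-m'(k+1)|$.

On the other hand, the two schemes are close. We have $\|S_j'-S_j\|\lesssim N^{-1}$ and $\|S_j'-S_j\|_{S_2}\lesssim N^{-1/2}$, and \eqref{alpha} gives $\E\|v'^0-v^0\|_{L^2}\lesssim N^{-1}$. Since $f$ is bounded and Lipschitz with constant $R^4$, we obtain by induction that $\E\|v'^j-v^j\|_{L^2}\prec N^{-1}$. Therefore,
\[
\E\|(D_j'-D_j)S_j\|_{S_2}\lesssim R^4K^{1/2}\,\E\|v'^j-v^j\|_{L^2}\prec N^{-1/2}.
\]
We write $G'_{b,a}-G_{b,a}$ as a telescoping sum in which the factors to the right of each difference are unprimed. Every term contains either $S_j'-S_j$ or $(D_j'-D_j)S_j$, and the other factors have operator norm at most $R^4$. This yields
\[
\Big(\sum_k|m'(k)-m(k)|^2\Big)^{1/2}\le\|\E G_{b,a}'-\E G_{b,a}\|_{S_2}\prec N^{-1/2}.
\]
The sum has $\prec N$ nonzero terms, and \eqref{BV} follows from Cauchy--Schwarz.

We can now estimate the kernel $\mathsf k(x)=\sum_km(k)\e^{ikx}$ of $\E G_{b,a}$. By Parseval's identity,
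\[
\|\mathsf k\|_{L^4}^4=\sum_{|h|\le2K}|\sigma_h|^2,\qquad \sigma_h=\sum_k\beta(k+h)\overline{\beta(k)}\,\e^{-2it\tau hk}.
\]
We always have $|\sigma_h|\prec N$. Summation by parts and \eqref{BV} also give $|\sigma_h|\prec\dist(th\tau/\pi,\Z)^{-1}$. The integers $h$ for which this distance exceeds $N^{-1/2}$ thus contribute $\prec N^2\le N^3/Q$. If $h\neq h'$ are two of the remaining integers, then $\dist(t(h-h')\tau/\pi,\Z)\le2N^{-1/2}$, so that $|h-h'|\ge Q/n$. Their number is therefore at most $1+4Kn/Q\prec N/Q$. We have thus obtained the $L^4$ estimate
\[
\|\mathsf k\|_{L^4}\prec N^{3/4}Q^{-1/4}.
\]
Finally, \eqref{BN} gives $\|\mathsf k\|_{L^\infty}\prec NQ^{-1/4}$, and hence
\[
\|\mathsf k\|_{L^p}\le\|\mathsf k\|_{L^\infty}^{1-4/p}\|\mathsf k\|_{L^4}^{4/p}\prec N^{1-1/p}Q^{-1/4}.
\]
This is \eqref{mean}, and the proof of Lemma~\ref{key} is complete. \qed

\end{document}
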